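\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lt}{\triangleleft}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Quarter Turns, Symmetric Extensions of Dihedral Quandles, \\ and Triple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Carter, Oshiro and Saito proved that every dihedral quandle of odd order has a connected, non-involutory extension with a non-trivial good involution. We give a short proof, for the same extensions, by describing their elements as rotations of $\R^{2n+1}$ that turn $n$ coordinate planes through right angles.

Their application, that non-orientable surface-knots in thickened $3$-manifolds have unbounded triple point numbers, is reproved by a parity argument that needs no computer calculation.
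\end{abstract}

\section{Introduction}

In this paper, we give a short proof of the theorem of Carter, Oshiro and Saito \cite[Theorem~3.1]{COS} on symmetric extensions $\tilde{R}_{2n+1}$ of the dihedral quandles $R_{2n+1}$. It rests on one fact of plane geometry: conjugation by a reflection reverses a rotation. The quandles and involutions that we obtain are isomorphic to the original ones.

Good involutions were introduced by Kamada \cite{K}, and developed by Kamada and Oshiro \cite{KO}, so that quandles could be applied to surfaces without orientations. In \cite{COS}, the quandle $\tilde{R}_{2n+1}$ is a set of cosets in a group generated by two signed permutation matrices. The proof there determines the order of the group, a centralizer, and multiplication rules for normal forms. Connectivity then takes three claims and a long computation with signs. We keep the idea of using signed permutation matrices, which is theirs (see also \cite{CHNS} for extensions inside wreath products), but we write down the elements of the quandle directly. None of those computations is then needed, and a single observation shows both that the quandle is connected and that it is not involutory.

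Other connected non-involutory symmetric quandles have since been found among Galkin quandles \cite{CEHSY} and among conjugacy classes \cite{NY2,Ta}. Nakajima and Yamaguchi \cite{NY1} observed that the direct product of such a quandle with a connected involutory quandle is another example. Applied to $R_{2n+1}\times\tilde{R}_3$, their observation reduces the bare existence statement to the case $n=1$, and this is the shortest earlier route that we know. It requires that case as an input, and it yields quandles of order $6(2n+1)$, different from those of \cite{COS}. The argument below has no reduction step, and it is no longer for general $n$ than it is for $n=1$.

Surface-links with non-orientable components and large triple point numbers are constructed in \cite{Cazet,KO,O,Sat1}. For connected non-orientable surfaces in thickened $3$-manifolds, unboundedness was proved in \cite[Theorem~4.2]{COS}, using a $3$-cocycle of $\tilde{R}_3$ found by computer. We include an independent proof of this as well. It sorts triple points by the components to which their sheets belong, as is done for triple linking numbers \cite{CJKLS,Sat2}, but it does so in a covering space, in the manner of equivariant intersection numbers \cite{Wall}.

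Section~\ref{prelimsec} recalls the terminology. The extension theorem is proved in Section~\ref{extsec}, and triple points are treated in Section~\ref{triplesec}.

\section{Preliminaries}\label{prelimsec}

Everything in this section is standard.

\subsection{Symmetric quandles}

\begin{definition}{\bf \cite{Joyce,K,Matveev}}
{\rm A {\it quandle} is a set $X$ with an operation $\lt$ such that each map $S_y:x\mapsto x\lt y$ is an automorphism of $(X,\lt)$ fixing $y$. It is {\it connected} if the group generated by the maps $S_y$ is transitive on $X$, and {\it involutory} if every $S_y^2$ is the identity. An involution $\rho$ of $X$ is {\it good} if $\rho S_y=S_y\rho$ and $S_{\rho(y)}=S_y^{-1}$ for all $y$. In that case $(X,\rho)$ is a {\it symmetric quandle}, and $\rho$ is {\it non-trivial} if it is not the identity.}
\end{definition}

The {\it dihedral quandle} $R_m$ is $\Z_m$ with $i\lt j=2j-i$. An {\it extension} of a quandle is a surjective homomorphism onto it whose fibers all have the same cardinality.

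\begin{example}\label{conjex}
{\rm (See \cite{K}.) Let $X$ be a subset of a group, closed under the operations $x\lt y=y^{-1}xy$ and $\rho(x)=x^{-1}$. Then $(X,\rho)$ is a symmetric quandle. Indeed, conjugation by $y$ is a group automorphism that fixes $y$, commutes with inversion, and is undone by conjugation by $y^{-1}$.}
\end{example}

\subsection{Triple point numbers}

This subsection is used only in Section~\ref{triplesec}. Let $M$ be a closed $3$-manifold. A {\it surface-knot} $F$ is a closed connected surface smoothly embedded in the interior of $M\times[0,1]$. Its {\it minimal triple point number} $t(F)$ is the least number of triple points in a generic projection to $M$ of a surface ambiently isotopic to $F$.

\begin{lemma}\label{paritylem}
Let $g_1,g_2,g_3$ be smooth maps of closed surfaces into a $3$-manifold $V$ without boundary. Suppose that $g_1(s_1)=g_2(s_2)=g_3(s_3)$ has exactly one solution, and that the three sheets meet there like the coordinate planes of $\R^3$. Then the three images still have a common point after any homotopies of the maps.
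\end{lemma}
{\it Proof.} The map $g_1\times g_2\times g_3$, defined on a closed $6$-manifold, meets the diagonal $\{(v,v,v)\}\subset V^3$ once, transversely. The diagonal is a submanifold of codimension $6$ and a closed subset, so the mod $2$ intersection number with it is invariant under homotopy \cite[Chapter~2, \S4]{GP}. $\Box$

\section{Extensions of dihedral quandles by quarter turns}\label{extsec}

The goal of this section is the following result.

\begin{theorem}{\bf \cite{COS}}\label{extthm}
Let $n\geq 1$. The dihedral quandle $R_{2n+1}$ has a connected, non-involutory extension $\tilde{R}_{2n+1}$, of order $(2n+1)2^n$, that carries a non-trivial good involution.
\end{theorem}

Put $m=2n+1$, and index the standard basis vectors $e_l$ of $\R^m$ by $l\in\Z_m$. Since $m$ is odd, each $i\in\Z_m$ gives an orthogonal decomposition
$$\R^m=\R e_i\oplus P_{i,1}\oplus\cdots\oplus P_{i,n},
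\qquad P_{i,k}={\rm span}(e_{i+k},\,e_{i-k}).$$

\begin{definition}
{\rm Let $X_i$ be the set of the $2^n$ linear maps that fix $e_i$ and rotate each plane $P_{i,k}$ by a quarter turn, in either direction. Set $\tilde{R}_m=\bigcup_{i\in\Z_m}X_i$.}
\end{definition}

The union is disjoint, since an element of $X_i$ has fixed space $\R e_i$. By definition, every $y\in X_j$ satisfies
\begin{equation}\label{turn}
ye_l=\pm e_{2j-l}\ \mbox{ for all } l,\qquad
y^2e_j=e_j,\qquad y^2e_l=-e_l\ \mbox{ for } l\neq j.
\end{equation}

\begin{lemma}\label{extlem}
Under conjugation, $\tilde{R}_m$ is an extension of $R_m$, and inversion is a good involution of $\tilde{R}_m$ without fixed points.
\end{lemma}
{\it Proof.} Inversion reverses all $n$ quarter turns, so it preserves each $X_i$ and has no fixed point. Let $x\in X_i$ and $y\in X_j$. By (\ref{turn}), the isometry $y^{-1}\in X_j$ carries $\R e_i$ to $\R e_{2j-i}$ and $P_{i,k}$ to $P_{2j-i,k}$. Hence $y^{-1}xy\in X_{2j-i}$. Thus Example~\ref{conjex} applies, and the map $\tilde{R}_m\to R_m$ that sends $X_i$ to $i$ is a homomorphism with $2^n$ elements in every fiber. $\Box$

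\begin{lemma}\label{connlem}
Let $x\in X_i$ and $y\in X_{i+k}$, where $1\leq k\leq n$. Then $(x\lt y)\lt y$ is obtained from $x$ by reversing the quarter turn in $P_{i,k}$ and changing nothing else. Consequently $\tilde{R}_m$ is connected and is not involutory.
\end{lemma}
{\it Proof.} We have $(x\lt y)\lt y=y^{-2}xy^2$. By (\ref{turn}), $y^2$ acts as a reflection on $P_{i,k}$ and as $-1$ on its orthogonal complement. Conjugation by a reflection reverses a plane rotation, so the first assertion follows. In particular $(x\lt y)\lt y\neq x$.

Since the quarter turns can be reversed one at a time, $X_0$ lies in a single orbit. Every $x\in X_i$ is in that orbit, because $x\lt z\in X_0$ when $z\in X_j$ and $2j=i$, and such a $j$ exists as $m$ is odd. $\Box$

\bigskip

\noindent
Lemmas~\ref{extlem} and \ref{connlem} complete the proof of Theorem~\ref{extthm}.

\bigskip

Although the theorem does not depend on it, we check that this is the symmetric quandle of \cite{COS}. With all indices lowered by one, the construction there is as follows. The group $G$ is generated by the matrices $a$ and $b$ given by
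$$ae_0=e_0,\quad ae_k=e_{-k},\quad ae_{-k}=-e_k\quad(1\leq k\leq n),
\qquad be_l=e_{l-1}.$$
The quandle $(G,H,a)$ is the set of right cosets of the centralizer $H$ of $a$ in $G$, with $Hu\lt Hv=Huv^{-1}av$. Its involution is $Hu\mapsto Hcu$, where $ce_0=(-1)^ne_0$, $ce_k=-e_k$ and $ce_{-k}=e_{-k}$ for $1\leq k\leq n$. (The matrix $c$ lies in $G$: it is the product of the matrices $b^{-l}a^2b^l$ over $1\leq l\leq n$ if $n$ is even, and over $n<l\leq 2n$ if $n$ is odd.)

\begin{proposition}
The map $\Phi(Hu)=u^{-1}au$ is an isomorphism of symmetric quandles from $(G,H,a)$ to $\tilde{R}_m$.
\end{proposition}
{\it Proof.} Since $H$ is the centralizer of $a$, the map $\Phi$ is a bijection onto the conjugacy class $C$ of $a$ in $G$, and $\Phi(Huv^{-1}av)=\Phi(Hv)^{-1}\Phi(Hu)\Phi(Hv)$. We have $a\in X_0$, $a^{-1}X_ia=X_{-i}$ and $b^{-1}X_ib=X_{i+1}$. So $C$ is contained in $\tilde{R}_m$ and meets every $X_i$. As $C$ is closed under $\lt$, Lemma~\ref{connlem} shows that it is closed under reversing any one quarter turn. Hence $C=\tilde{R}_m$. Finally, $c$ acts as a reflection on every $P_{0,k}$, so $c^{-1}ac=a^{-1}$ and $\Phi(Hcu)=\Phi(Hu)^{-1}$. $\Box$

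\bigskip

The projections to $R_m$ also correspond, since both are obtained by forgetting the signs of matrix entries.

\begin{example}
{\rm The quandle $\tilde{R}_3$ consists of the six rotations of order $4$ of a cube. The projection to $R_3$ records the axis of a rotation, and the good involution changes its direction.}
\end{example}

\section{Cyclic covers and triple point numbers}\label{triplesec}

The next statement implies \cite[Theorem~4.2]{COS}, in which the $3$-manifold is allowed to depend on $N$.

\begin{theorem}\label{TPthm}
Let $M=T^3\,\#\,(S^1\times S^2)$. Every positive integer $N$ equals $t(F)$ for some non-orientable surface-knot $F$ in $M\times[0,1]$.
\end{theorem}
{\it Proof.} In $T^3=\R^3/\Z^3$, take the tori $T_0=\{x=0\}$ and $T_1=\{y=0\}$, and $N$ disjoint tori $T_2,\ldots,T_{N+1}$ of the form $\{z={\rm const}\}$. Their union has the $N$ triple points $T_0\cap T_1\cap T_k$, $2\leq k\leq N+1$. Remove two small open balls, away from the tori, to get a manifold $W$. Then $M$ is obtained by identifying the two boundary spheres of $W$ to one sphere $\Sigma$. Gluing copies $W_l$ ($l\in\Z$) of $W$ end to end gives an infinite cyclic cover $V\to M$, with a deck transformation $\tau$ taking $W_l$ to $W_{l+1}$.

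Place the tori at different heights in $M\times(0,1)$. For $0\leq k\leq N$, choose an arc in $M$ from $T_k$ to $T_{k+1}$ that crosses $\Sigma$ once, so that its lifts run from $W_l$ to $W_{l-1}$. By general position, the arcs are embedded, disjoint, transverse to the tori, and away from the double curves. Join the tori by thin tubes along these arcs, choosing the height of each tube so that it passes over or under the tori that it crosses. In the projection this adds only disjoint small double circles. Finally, take a connected sum with a small standard projective plane, whose projection is a cross-cap and has no triple point. The result is a non-orientable surface-knot $F$ whose projection has exactly $N$ triple points. Thus $t(F)\leq N$.

The preimage of $F$ in $V\times[0,1]$ is a disjoint union of closed surfaces $F_j$ ($j\in\Z$), where $F_j$ is made from the copies of $T_k$ in $W_{j-k}$, $0\leq k\leq N+1$, and $\tau F_j=F_{j+1}$. At the copy of $T_0\cap T_1\cap T_k$ in $W_l$, the three sheets belong to $F_l$, $F_{l+1}$ and $F_{l+k}$. Hence, for each $k=2,\ldots,N+1$, the projections of $F_0$, $F_1$ and $F_k$ to $V$ meet in exactly one point, which is a transverse triple point.

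Now let $F'$ be ambiently isotopic to $F$ and have a generic projection. The isotopy lifts to one that commutes with $\tau$ and carries each $F_j$ to a surface $F'_j$. By Lemma~\ref{paritylem}, the projections of $F'_0$, $F'_1$ and $F'_k$ have a common point $q_k\in V$. These three surfaces are disjoint, so $q_k$ lies over a triple point of the projection of $F'$. Suppose that $q_k$ and $q_{k'}$ lie over the same triple point, say $q_{k'}=\tau^lq_k$. Only three sheets pass through $q_{k'}$, so $\{0,1,k'\}=\{l,l+1,l+k\}$. Comparing least elements gives $l=0$, and then $k=k'$. Therefore the projection of $F'$ has at least $N$ triple points. $\Box$

\bigskip

\noindent
{\bf Concluding remarks.}
The proof of Theorem~\ref{TPthm} depends on the topology of $M$. It gives no information about surface-knots in $\R^4$, because any three maps of closed surfaces into $\R^3$ can be separated by homotopies. We have also not revisited the computer calculations of the symmetric quandle homology of $\tilde{R}_3$ in \cite{COS}. It would be interesting to know whether the description by quarter turns helps to carry them out by hand, or to extend them to all $\tilde{R}_{2n+1}$.

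\end{document}
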